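# Larson–Sweedler Theorem for Full Integrals and the Role of the Grothendieck Ring in Weak Hopf Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a weak bialgebra is a finite dimensional weak Hopf algebra iff it has a left integral whose first legs generate it as a two-sided ideal. This condition is weaker than the non-degeneracy in Vecsernyés's Larson–Sweedler theorem [18] and, unlike non-degeneracy, it is necessary. For a finite dimensional weak bialgebra with semisimple unit module, the Grothendieck ring alone decides whether an antipode exists. Both results come from a rigidity criterion for abelian monoidal categories with finitely many simple objects. In particular, every finite r-category with semisimple unit is rigid, without any braiding or pivotal structure.

## 0. Introduction

Weak Hopf algebras (WHA) [3] generalize Hopf algebras by allowing a non-unital coproduct and a non-multiplicative counit. Omitting the antipode leaves a weak bialgebra (WBA), and one wants to recognize the WBAs that have an antipode. For a finite dimensional bialgebra, Larson and Sweedler [12] showed that an antipode exists iff there is a non-degenerate left integral $l$, that is, one for which the first legs of $\Delta(l)$ span the algebra.

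Vecsernyés [18, Theorem 4.1] stated the same equivalence for finite dimensional WBAs. His condition is sufficient, but it is not necessary. It makes the dual algebra Frobenius, and Iovanov and Kadison [9], who report a gap noticed by Böhm, constructed WHAs that are not Frobenius.

We call a left integral *full* if the first legs of its coproduct generate the algebra as a two-sided ideal. The main results are the following.

1. A WBA of any dimension, over any field, has a full left integral iff it is a finite dimensional WHA (Theorem 5.2).

2. A finite dimensional WBA $A$ is a WHA iff its unit module $E$ is semisimple and, for every simple module $L$, the product $L\times A$ has a composition factor in common with $E$ (Theorem 5.2). Here no integral, and no module map at all, has to be produced.

3. A finite monoidal category with right exact product and semisimple unit $E$ is autonomous (rigid) iff every simple object $L$ admits a non-zero arrow $L\times X\to E$ (Prop. 3.2). If the product is exact, it suffices that $L\times X$ and $E$ share a composition factor (Theorem 3.1). Finite r-categories with semisimple unit are therefore autonomous (Corollary 3.3).

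The proofs rest on a maximum principle. An arrow $X\times V\to E$ induces arrows from $V\times N$ to an internal hom, and the Perron–Frobenius dimension of their images is a superharmonic function of the simple object $N$. On a finite strongly connected graph such a function is proportional to the dimension, and this forces the arrows to be monic. A second use of the principle, now with a subharmonic function, makes them invertible. Invertibility amounts to the existence of a dual of $X$.

We note that Kahng and Van Daele [10] proved a Larson–Sweedler theorem for weak multiplier bialgebras with faithful sets of left and right invariant functionals; see also [17]. In finite dimensions their hypothesis asks the legs of the integrals to span the dual algebra, which is more than Results 1 and 2 require. We do not treat invariant functionals on infinite dimensional WBAs.

The closest results to Result 3 need a braiding. Etingof and Penneys [8] proved that semisimple braided r-categories of moderate growth are rigid, answering a question of Bakalov and Kirillov [2]. McRae [13] presented an extension to abelian pivotal braided r-categories with simple unit. For finitely many simple objects, Corollary 3.3 removes the braiding and the pivotal structure from these theorems. To our knowledge it is new even for semisimple categories. Perron–Frobenius dimensions are a standard tool in tensor categories [7], and an extremal argument of a related kind was used by Skryabin [15] for comodule algebras.

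Section 1 fixes notation and states the results we quote. Section 2 contains the maximum principle, and Section 3 the criteria for autonomy. In Section 4 we show that a full left integral forces finite dimensionality. The Larson–Sweedler theorem is proved in Section 5. Appendix A shows by examples that the hypotheses cannot be omitted.

## 1. Preliminaries

### 1.1 The axioms

A *weak bialgebra* over a field $k$ is a unital algebra and counital coalgebra $A$, not assumed finite dimensional, with multiplicative coproduct and with

$$\varepsilon(ab^{(1)})\varepsilon(b^{(2)}c)=\varepsilon(abc)=\varepsilon(ab^{(2)})\varepsilon(b^{(1)}c),$$

$$(\Delta(\mathbf 1)\otimes\mathbf 1)(\mathbf 1\otimes\Delta(\mathbf 1))=\mathbf 1^{(1)}\otimes\mathbf 1^{(2)}\otimes\mathbf 1^{(3)}=(\mathbf 1\otimes\Delta(\mathbf 1))(\Delta(\mathbf 1)\otimes\mathbf 1).$$

Put

$$\Pi^L(a):=\varepsilon(\mathbf 1^{(1)}a)\mathbf 1^{(2)},\qquad \Pi^R(a):=\mathbf 1^{(1)}\varepsilon(a\mathbf 1^{(2)}),\qquad \bar\Pi^R(a):=\mathbf 1^{(1)}\varepsilon(\mathbf 1^{(2)}a).$$

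A WBA is a *weak Hopf algebra* if there is a linear map $S\colon A\to A$ with

$$a^{(1)}S(a^{(2)})=\Pi^L(a),\qquad S(a^{(1)})a^{(2)}=\Pi^R(a),\qquad S(a^{(1)})a^{(2)}S(a^{(3)})=S(a).\tag{1.1}$$

**Definition 1.1** *An element $l\in A$ is a left integral if $al=\Pi^L(a)l$ for all $a\in A$. Let*

$$J_l:=\{\,l^{(1)}\varphi(l^{(2)})\mid \varphi\in{\rm Hom}_k(A,k)\,\}.$$

*The left integral $l$ is non-degenerate if $J_l=A$, and full if $AJ_lA=A$.*

The space $J_l$ is finite dimensional and contains $l$. It is a right coideal: $\Delta(J_l)\subset J_l\otimes A$.

### 1.2 Properties of WBAs

The following facts hold in any dimension [14, Sections 4 and 5]. The images $A^L:=\Pi^L(A)$ and $A^R:=\Pi^R(A)=\bar\Pi^R(A)$ are commuting finite dimensional separable subalgebras, and $\Delta(\mathbf 1)\in A^R\otimes A^L$. The map $\Pi^L$ restricts to an algebra antiisomorphism $A^R\to A^L$ with inverse $\bar\Pi^R$. For $a,b\in A$, $x\in A^L$ and $y\in A^R$,

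$$\Delta(x)=x\mathbf 1^{(1)}\otimes\mathbf 1^{(2)}=\mathbf 1^{(1)}x\otimes\mathbf 1^{(2)},\qquad \Delta(y)=\mathbf 1^{(1)}\otimes y\mathbf 1^{(2)}=\mathbf 1^{(1)}\otimes\mathbf 1^{(2)}y,\tag{1.2}$$

$$\mathbf 1^{(1)}y\otimes\mathbf 1^{(2)}=\mathbf 1^{(1)}\otimes\mathbf 1^{(2)}\Pi^L(y),\qquad a^{(1)}\otimes\Pi^L(a^{(2)})=\mathbf 1^{(1)}a\otimes\mathbf 1^{(2)},\tag{1.3}$$

$$\Pi^L(ab)=\Pi^L(a\Pi^L(b)),\qquad \Pi^L(a^{(1)})a^{(2)}=a=\bar\Pi^R(a^{(2)})a^{(1)}.\tag{1.4}$$

Left $A$-modules form a monoidal category with the exact product $M\times N:=\Delta(\mathbf 1)(M\otimes N)$. Its unit is $E:=A^L$ with the action $a\cdot x:=\Pi^L(ax)$. Here $x'\cdot x=x'x$ for $x'\in A^L$, and $y\cdot x=x\Pi^L(y)$ for $y\in A^R$.

Every module is an $A^L$-bimodule, with right action $m\cdot x:=\bar\Pi^R(x)m$. The forgetful functor to bimodules is monoidal: $M\times N\simeq M\otimes_{A^L}N$.

An endomorphism $p$ of $E$ is multiplication by the element $z:=p(\mathbf 1)$, which is central in $A^L$. On a module $M$, the maps $p\times 1_M$ and $1_M\times p$ are the actions of $z$ and $\bar\Pi^R(z)$. Taking $M=A$ shows that both elements are central in $A$. So a decomposition $E=\bigoplus_\alpha E_\alpha$ gives orthogonal central idempotents of $A$,

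$$z_\alpha^L\in A^L,\qquad z_\alpha^R:=\bar\Pi^R(z_\alpha^L)\in A^R,\qquad E_\alpha=z^L_\alpha A^L.\tag{1.5}$$

### 1.3 Properties of WHAs

We quote three results.

a) A WBA is a WHA iff the following map is bijective [14, Theorem 6.1]:

$$\Gamma\colon A\otimes_{A^R}A\to A\times A,\qquad a\otimes b\mapsto a^{(1)}\otimes a^{(2)}b.\tag{1.6}$$

b) The finite dimensional modules of a finite dimensional WHA form an autonomous category [18, Prop. 2.2]. This is independent of the gap mentioned above.

c) A finite dimensional WHA is quasi-Frobenius [3, p. 413]. Hence every simple module embeds in the regular module.

### 1.4 Monoidal categories

Let $(\mathcal C;\times,E)$ be an abelian monoidal category with biadditive product. We suppress the associativity and unit constraints.

We call $(X,V)$ a *dual pair* if there are arrows $e\colon X\times V\to E$ and $b\colon E\to V\times X$ with

$$(e\times 1_X)(1_X\times b)=1_X,\qquad (1_V\times e)(b\times 1_V)=1_V.$$

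In that case

$${\rm Hom}(X\times N,M)\simeq{\rm Hom}(N,V\times M),\qquad {\rm Hom}(N\times V,M)\simeq{\rm Hom}(N,M\times X).\tag{1.7}$$

The category is *autonomous* if every object is the first member of a dual pair and the second member of another. Its product is then exact.

The ring ${\rm End}\,E$ is commutative, and $f\times g=fg$ for its elements. Suppose that $E$ is a finite sum of simple objects $E_\alpha$. Then these are pairwise non-isomorphic, and $E_\alpha\times E_\beta=\delta_{\alpha\beta}E_\alpha$. Consequently

$$\mathcal C=\bigoplus_{\alpha,\beta}\mathcal C_{\alpha\beta},\qquad \mathcal C_{\alpha\beta}:=E_\alpha\times\mathcal C\times E_\beta,\qquad \mathcal C_{\alpha\beta}\times\mathcal C_{\gamma\delta}\subset\delta_{\beta\gamma}\,\mathcal C_{\alpha\delta}.$$

We write $\mathcal C_\alpha:=\bigoplus_\beta\mathcal C_{\alpha\beta}$.

## 2. The unit object and a maximum principle

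We start with a condition for the semisimplicity of the unit. The first step of the proof is taken from [6, Prop. 1.17].

**Lemma 2.1** *Let the product of $\mathcal C$ be exact and let $E$ have finite length. If every simple object $L$ admits a non-zero arrow $E\to L\times X$ for some $X$, then $E$ is semisimple.*

*Proof.* Let $L\subset E$ be simple and put $Q:=E/L$. The zero arrow $L\to E\to Q$ factors as an epimorphism $E\times L\to Q\times L$ followed by a monomorphism $Q\times L\to Q\times E$. Hence $Q\times L=0$.

Let $I$ be the image of a non-zero arrow $f\colon E\to L\times X$. Then $Q\times I\subset Q\times L\times X=0$, so both arrows in

$$L=L\times E\to L\times I\to E\times I=I$$

are epimorphisms. Their composite is the restriction of $f$ to $L$. Since $L$ is simple and $I\ne0$, it is an isomorphism. Thus every simple subobject of $E$ is a direct summand, and $E$ is semisimple. ∎

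In the rest of this section and in Section 3, $\mathcal C$ is *closed of finite rank*, which means:

i) all objects have finite length, and there are finitely many isomorphism classes of simple objects;

ii) the functors $X\times-$ and $-\times X$ have right adjoints.

The right adjoint of $X\times-$ is denoted by $[X,-]$. The product is right exact but need not be exact. By right exactness, every composition factor of $M\times N$ occurs in a product of two simple objects, which are composition factors of $M$ and $N$ respectively.

We call $\mathcal C$ *finite* if it is equivalent to the category of finite dimensional modules of a finite dimensional $k$-algebra and the product is $k$-bilinear. A finite category with right exact product is closed of finite rank, by the Eilenberg–Watts theorem.

Let $Y$ be the direct sum of representatives of the simple objects.

**Definition 2.2** *The category $\mathcal C$ is transitive if $E$ is semisimple and, for every simple $L$, the objects $L\times Y$ and $E$ have a common composition factor. An object $M$ is flat if $M\times-$ is exact.*

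Let $\mathcal C$ be transitive, and let $F_\alpha$ be the matrix of multiplicities $[L\times Y:L']$, where $L,L'$ run over the simple objects of $\mathcal C_\alpha$. Each such $L\times Y$ has the composition factor $E_\alpha$, and $E_\alpha\times Y$ is the sum of all the $L'$. So $F_\alpha$ is irreducible.

By the Perron–Frobenius theorem, its spectral radius $c_\alpha$ is a simple eigenvalue with a positive left eigenvector $u_\alpha$ and a positive right eigenvector $d$. Normalize $d(E_\alpha)=1$ for each $\alpha$, and extend $d$ to all objects additively along composition series. Then

$$d(E_\alpha\times Y)=c_\alpha,\qquad d(M\times Y)\le c_\alpha\, d(M),\quad M\in\mathcal C_\alpha.\tag{2.1}$$

The inequality is an equality for simple $M$, and it follows for all $M$ by right exactness.

**Lemma 2.3** *Let $\mathcal C$ be transitive, and let $f$ be a real function on the simple objects of $\mathcal C_\alpha$.*

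*i) If $f\ge0$, $f\neq0$ and $F_\alpha f\le cf$, then $c_\alpha\le c$.*

*ii) If $F_\alpha f\le c_\alpha f$ or $F_\alpha f\ge c_\alpha f$, then $f=f(E_\alpha)\,d$.*

*Proof.* Multiply the inequality by $u_\alpha$. This gives i). In case ii) it gives $F_\alpha f=c_\alpha f$, and the eigenvalue $c_\alpha$ is simple. ∎

For an arrow $e\colon X\times V\to M$, let

$$\phi_N\colon V\times N\to[X,M\times N]\tag{2.2}$$

be the adjoint of $e\times 1_N$. It is natural in $N$. We call $e$ *non-degenerate* if $\phi_E$ is monic. For simple $V$ this just means $e\neq0$.

If $M$ is flat, then (2.2) goes from a right exact to a left exact functor of $N$. The snake lemma gives:

$(*)$ *If $M$ is flat and $\phi_L$ is monic (invertible) for all simple $L$, then $\phi_N$ is monic (invertible) for all $N$.*

**Proposition 2.4** *Let $\mathcal C$ be transitive. Let $e\colon X\times V\to M$ be non-degenerate, with $M$ flat and $0\ne V\in\mathcal C_{\beta\alpha}$. Then $c_\alpha\le c_\beta$. If $c_\alpha=c_\beta$, then all $\phi_N$ are monic, $V$ is flat, and*

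$$d(V\times N)=d(V)\,d(N),\qquad N\in\mathcal C_\alpha.\tag{2.3}$$

*Proof.* For $N\in\mathcal C_\alpha$, let $Z(N)\in\mathcal C_\beta$ be the image of $\phi_N$, and put $z(N):=d(Z(N))$. The functor $Z$ preserves epimorphisms, being a quotient of $V\times-$. It preserves monomorphisms, being a subfunctor of $[X,M\times-]$. Hence, for an exact sequence $0\to N'\to N\to N''\to0$,

$$z(N)\ge z(N')+z(N'').\tag{2.4}$$

The arrow $\phi_{N\times Y}$ is the composite of $\phi_N\times1_Y$ with the canonical arrow $[X,M\times N]\times Y\to[X,M\times N\times Y]$. Moreover, $\phi_N\times 1_Y$ factors through the epimorphism $V\times N\times Y\to Z(N)\times Y$. Therefore $Z(N\times Y)$ is a quotient of $Z(N)\times Y$. Using (2.4) and (2.1), we obtain for simple $L\in\mathcal C_\alpha$

$$(F_\alpha z)(L)\le z(L\times Y)\le d(Z(L)\times Y)\le c_\beta\, z(L).\tag{2.5}$$

Non-degeneracy gives $z(E_\alpha)=d(V)>0$, so $c_\alpha\le c_\beta$ by Lemma 2.3 i).

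Now let $c_\alpha=c_\beta$. Then $z(L)=d(V)d(L)$ by Lemma 2.3 ii). Summing over the simple objects of $\mathcal C_\alpha$ and using (2.1),

$$c_\alpha d(V)=\sum_L z(L)\le\sum_L d(V\times L)=d(V\times Y)\le c_\beta\, d(V).\tag{2.6}$$

So $z(L)=d(V\times L)$ for each $L$, that is, $\phi_L$ is monic. For simple $L\notin\mathcal C_\alpha$ we have $V\times L=0$. By $(*)$, all $\phi_N$ are monic.

The right exact functor $V\times-$ is thus a subfunctor of a left exact one, so it is exact. Equation (2.3) holds for simple $N$, and it follows for all $N$ by exactness. ∎

**Corollary 2.5** *Let $\mathcal C$ be transitive, and suppose that every simple $V$ admits a non-zero arrow $X\times V\to M$ with $M$ flat. Then $c_\alpha=c_\beta$ whenever $\mathcal C_{\alpha\beta}\neq0$, and all simple objects are flat.*

*Proof.* By Prop. 2.4, $\mathcal C_{\beta\alpha}\ne0$ implies $c_\alpha\le c_\beta$. If $L\in\mathcal C_{\beta\alpha}$ is simple, transitivity gives a simple $L'$ such that $E_\beta$ occurs in $L\times L'$, and then $L'\in\mathcal C_{\alpha\beta}$. So the opposite inequality holds too, and the second part of Prop. 2.4 applies. ∎

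## 3. Criteria for autonomy

We use the following standard fact.

$(**)$ *If $e\colon X\times V\to E$ is such that $\phi_E$ and $\phi_X$ are invertible, then $(X,V)$ is a dual pair.*

Indeed, surjectivity of ${\rm Hom}(E,\phi_X)$ gives $b\colon E\to V\times X$ with $(e\times1_X)(1_X\times b)=1_X$. The arrow $t:=(1_V\times e)(b\times1_V)$ then satisfies $e(1_X\times t)=e$. Since $\phi_E$ is monic, $t=1_V$.

**Theorem 3.1** *For a closed category $\mathcal C$ of finite rank, the following are equivalent:*

*i) $\mathcal C$ is autonomous;*

*ii) $E$ is semisimple, and every simple $L$ admits non-zero arrows $L\times X\to E$ and $X'\times L\to E$;*

*iii) $\mathcal C$ is transitive and its simple objects are flat.*

*Proof.* i) ⇒ ii). The evaluations and coevaluations of a simple object are non-zero, and Lemma 2.1 applies.

ii) ⇒ iii). The arrows $L\times X\to E$ give transitivity. The arrows $X'\times L\to E$ give flatness, by Corollary 2.5 with $M=E$.

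iii) ⇒ i). Corollary 2.5 applies to the identity arrows $E\times V\to V$. Thus $c_\alpha=c_\beta$ whenever $\mathcal C_{\alpha\beta}\neq0$.

Let $0\neq X\in\mathcal C_{\gamma\beta}$, and put $g(M):=d([X,M])$. The functor $[X,-]$ maps $\mathcal C_{\gamma\delta}$ to $\mathcal C_{\beta\delta}$ and vanishes on $\mathcal C_\alpha$ for $\alpha\ne\gamma$. It is left exact, so $g$ is subadditive on short exact sequences.

Let $M\in\mathcal C_{\gamma\delta}$ be simple and put $W:=[X,M]$. The evaluation $X\times W\to M$ is non-degenerate, $M$ is flat, and $c_\beta=c_\gamma=c_\delta$. By Prop. 2.4, $W\times Y$ embeds in $[X,M\times Y]$ and $d(W\times Y)=c_\gamma d(W)$. (Both statements are trivial if $W=0$.) Therefore

$$c_\gamma\, g(M)\le g(M\times Y)\le(F_\gamma g)(M).\tag{3.1}$$

Put $V:=[X,E]=[X,E_\gamma]$. Lemma 2.3 ii) gives

$$d([X,L])=d(V)\,d(L)\qquad\text{for all simple } L\in\mathcal C_\gamma.\tag{3.2}$$

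Now apply Prop. 2.4 to the evaluation $X\times V\to E$. The arrow $\phi_L\colon V\times L\to[X,L]$ is monic, and its source and target have the same dimension by (2.3) and (3.2). So it is invertible. For simple $L\notin\mathcal C_\gamma$, both objects vanish. By $(*)$ and $(**)$, $(X,V)$ is a dual pair. Taking direct sums, every object is the first member of a dual pair.

It remains to find duals on the other side. By (1.7), each functor $-\times X$ is a right adjoint, hence exact. For simple $L$, the coevaluation $E\to V\times L$ is non-zero, so $Y\times L$ and $E$ have a common composition factor. Thus iii) holds for the reversed product as well. The argument above then makes every object the second member of a dual pair. ∎

In a finite category, one of the two arrows in ii) is enough.

**Proposition 3.2** *A finite monoidal category with right exact product and semisimple unit is autonomous iff every simple $L$ admits a non-zero arrow $L\times X\to E$.*

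*Proof.* Only sufficiency needs proof. The category is transitive. By right exactness $X$ can be taken simple, so choose simple objects $\sigma(L)$ and non-zero arrows $L\times\sigma(L)\to E$.

If $L\in\mathcal C_{\alpha\beta}$, then $\sigma(L)\in\mathcal C_{\beta\alpha}$. Prop. 2.4, applied to $\sigma(L)$ and to $\sigma^2(L)$, gives $c_\alpha=c_\beta$. Hence every $\sigma(L)$ is flat and obeys (2.3), and the arrows $\phi_N\colon\sigma(L)\times N\to[L,N]$ are monic.

Let $P_i$ and $I_i$ be the projective covers and injective hulls of the simple objects $L_i$. With $w_i:=d(L_i)/\dim_k{\rm End}\,L_i$ we have

$$d(N)=\sum_iw_i\dim_k{\rm Hom}(P_i,N)=\sum_iw_i\dim_k{\rm Hom}(N,I_i).$$

In particular $D_\alpha:=\sum_{L_i\in\mathcal C_\alpha}w_i\,d(I_i)=\sum_{L_i\in\mathcal C_\alpha}w_i\,d(P_i)$.

Suppose that $L\in\mathcal C_{\alpha\beta}$ lies on a cycle of $\sigma$. Then $L$ obeys (2.3) too, and

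$$d(\sigma(L))D_\alpha=\sum_jw_j\,d(\sigma(L)\times I_j)\le\sum_jw_j\,d([L,I_j])=\sum_iw_i\,d(L\times P_i)=d(L)D_\beta.\tag{3.3}$$

Multiplying these inequalities around the cycle shows that they are all equalities. So $\phi$ is invertible on injective objects. Both functors are left exact, so $\phi$ is invertible everywhere. By $(**)$, $(L,\sigma(L))$ is a dual pair.

Finally, let $L$ be any simple object such that $\sigma(L)$ lies on a cycle. Write $\sigma(L)=\sigma(L')$ with $L'$ on that cycle. By (1.7), ${\rm Hom}(L,L')\simeq{\rm Hom}(L\times\sigma(L),E)\neq0$, so $L\simeq L'$. Every orbit of $\sigma$ reaches a cycle, hence all simple objects lie on cycles. They are therefore flat, and Theorem 3.1 applies. ∎

Recall [4] that an *r-category* is a monoidal category with an antiequivalence $D$ and natural isomorphisms ${\rm Hom}(M\times N,E)\simeq{\rm Hom}(M,DN)$.

**Corollary 3.3** *An abelian r-category with objects of finite length, finitely many simple objects and semisimple unit is autonomous.*

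*Proof.* The right adjoints of $X\times-$ and $-\times X$ are $M\mapsto D^{-1}(DM\times X)$ and $M\mapsto D(X\times D^{-1}M)$. The identities of $L$ and $DL$ give non-zero arrows $L\times D^{-1}L\to E$ and $DL\times L\to E$. So Theorem 3.1 ii) holds. ∎

If the product is exact and $E$ is semisimple, Theorem 3.1 says that autonomy depends only on the Grothendieck ring with its basis of simple objects. For example, a finite semisimple monoidal category with the fusion rules of a fusion ring is autonomous.

For a simple unit the criterion can be stated in terms of ideals. A *Serre ideal* is a Serre subcategory stable under multiplication by arbitrary objects on both sides. The passage from two-sided to one-sided ideals below is in the spirit of the cell theory of [11].

**Corollary 3.4** *Let $\mathcal C$ be closed of finite rank, with exact product and simple unit. Then $\mathcal C$ is autonomous iff its only Serre ideals are $0$ and $\mathcal C$.*

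*Proof.* If $\mathcal C$ is autonomous, it is transitive. Then a non-zero Serre ideal contains $E$ and hence everything.

Conversely, for simple $L$ the composition factors of $Y\times L\times Y$ generate a non-zero Serre ideal, so they include all simple objects. Let $F$ and $F'$ be the commuting matrices of right and left multiplication by $Y$. Then $FF'$ is positive. Its positive left and right eigenvectors $u$ and $d$ are unique up to scalars, so they are eigenvectors of $F$, with a common eigenvalue.

Let $\Sigma$ be the set of simple $L$ for which $E$ does not occur in $L\times Y$. By exactness, $F_{LL'}=0$ for $L\in\Sigma$ and $L'\notin\Sigma$. Hence

$$\sum_{L\notin\Sigma,\;L'\in\Sigma}u_LF_{LL'}d_{L'}=\sum_{L'\in\Sigma}(uF)_{L'}d_{L'}-\sum_{L\in\Sigma}u_L(Fd)_L=0.$$

But $E\notin\Sigma$, and $F_{EL'}=1$ for all $L'$. So $\Sigma$ is empty, $\mathcal C$ is transitive, and Theorem 3.1 applies. ∎

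## 4. Finite dimensionality of weak bialgebras with a full left integral

In this section $A$ is a WBA of arbitrary dimension with a full left integral $l$, and $J:=J_l$.

**Lemma 4.1** *Every simple $A$-module $L$ admits a non-zero module map $E\to L\times A$. The unit module $E$ is semisimple.*

*Proof.* Fullness gives $JL\neq0$, so $l^{(1)}m\otimes l^{(2)}\ne0$ for some $m\in L$. The maps

$$E\to A,\quad x\mapsto xl,\qquad\qquad A\to L\times A,\quad a\mapsto a^{(1)}m\otimes a^{(2)}$$

are module maps, and their composite does not vanish on $\mathbf 1$. The second claim follows from Lemma 2.1, applied to the category of all left $A$-modules. ∎

A Hopf algebra containing a non-zero integral is finite dimensional [16]. We need a statement of this kind before an antipode is available. The identity (4.3) below is a version of the one used for the canonical maps in [10, 17].

**Proposition 4.2** *$A$ is finite dimensional.*

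*Proof.* Fullness is preserved by field extensions, so we may assume that $k$ is algebraically closed. Then $B:=A^R$ is a product of matrix algebras. Let $e_i$ be its primitive central idempotents. For a finite dimensional $B$-bimodule $V$, let $[V]$ be the matrix of multiplicities of the simple bimodules in the components $e_iVe_j$. Then $[V\otimes_BW]=[V][W]$.

Decompose $E$ into simple modules $E_\alpha$, and use the central idempotents (1.5). We shall prove that $J$ is a left ideal.

*The bimodule $J$.* By (1.2), a right coideal $V$ satisfies $yvy'=v^{(1)}\varepsilon(yv^{(2)}y')\in V$ for $v\in V$ and $y,y'\in B$. In particular $BJ\subset J$. For $x\in A^L$ we have $xl=\bar\Pi^R(x)l$, hence

$$xl^{(1)}\otimes l^{(2)}=l^{(1)}\otimes\bar\Pi^R(x)l^{(2)}.\tag{4.1}$$

Thus $A^LJ\subset J$. We regard $M=A$ and $M=J$ as $B$-bimodules by $y\cdot m\cdot y':=y\Pi^L(y')m$.

Let $m:=[J]$, and let $m_{\alpha\beta}$ be its block belonging to $z_\alpha^Rz_\beta^LJ$. By (4.1) and (1.3),

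$$z^R_\alpha z^L_\beta\, l^{(1)}\otimes l^{(2)}=l^{(1)}\otimes z^L_\alpha z^R_\beta\, l^{(2)}.$$

So $m_{\alpha\beta}\neq0$ implies $z_\beta^Rz^L_\alpha\ne0$. By fullness, this central idempotent does not annihilate $J$. Therefore

$$m_{\alpha\beta}\ne0\quad\Longleftrightarrow\quad m_{\beta\alpha}\neq0.\tag{4.2}$$

*The bimodule $V$.* Every finite subset of $A$ lies in a finite dimensional right coideal. Let $V$ be such a coideal, regarded as a $B$-bimodule by multiplication in $A$. Take it so large that $e_iVe_j\ne0$ whenever $e_iAe_j\neq0$. The matrix $n:=[V]$ is block diagonal, with blocks $n_\alpha$ belonging to the central idempotents $z^R_\alpha$.

Each $n_\alpha$ is irreducible. Otherwise there is a central idempotent $e$ of $B$ with $0\neq e\ne z_\alpha^R$, $ez^R_\alpha=e$ and $(\mathbf 1-e)Ae=0$. Then $\Pi^L(Ae)$ is a non-zero submodule of $E$ contained in $\Pi^L(eA)=A^L\Pi^L(e)$. This is a proper subspace of $E_\alpha$, contradicting the simplicity of $E_\alpha$.

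*The dimension count.* By (1.3) and (1.4), for $M=A$ and $M=J$ the map $a\otimes v\mapsto\mathbf 1^{(1)}v\otimes\mathbf 1^{(2)}a$ identifies $M\otimes_BV$ with $\Delta(\mathbf 1)(V\otimes M)$. Its inverse is the flip. Under this identification the formula (1.6) defines a map

$$\Gamma\colon V\otimes_BA\to A\otimes_BV,\qquad v\otimes a\mapsto v^{(2)}a\otimes v^{(1)},$$

which is a $B$-bimodule map by (1.2) and (1.3). For $v\in V$,

$$v^{(1)}\otimes v^{(2)}l^{(1)}\otimes v^{(3)}l^{(2)}=v^{(1)}\otimes\Delta(\Pi^L(v^{(2)})l)=\mathbf 1^{(1)}v\otimes\mathbf 1^{(2)}l^{(1)}\otimes l^{(2)}.\tag{4.3}$$

Applying functionals to the last factor gives

$$\Gamma(V\otimes_BJ)\supset J\otimes_BV.\tag{4.4}$$

Hence $n_\alpha m_{\alpha\beta}\ge m_{\alpha\beta}n_\beta$ entrywise.

Let $r_\alpha$ be the spectral radius of $n_\alpha$, with positive left and right eigenvectors $u_\alpha$ and $w_\alpha$. Then

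$$(r_\alpha-r_\beta)\,u_\alpha m_{\alpha\beta}w_\beta=u_\alpha(n_\alpha m_{\alpha\beta}-m_{\alpha\beta}n_\beta)w_\beta\ge0.\tag{4.5}$$

If $m_{\alpha\beta}\neq0$, this gives $r_\alpha\ge r_\beta$, and then $r_\alpha=r_\beta$ by (4.2). So (4.5) vanishes for all $\alpha,\beta$, which forces $nm=mn$. By dimension, (4.4) is an equality.

This means that $v^{(1)}\otimes v^{(2)}j\in V\otimes J$ for all $v\in V$ and $j\in J$. Applying the counit gives $VJ\subset J$. Since $V$ can be arbitrarily large, $J$ is a left ideal.

Fullness now gives $\mathbf 1=\sum_{i=1}^sj_ia_i$ with $j_i\in J$ and $a_i\in A$. Thus $A=\sum_iJa_i$ is finite dimensional. ∎

## 5. Existence of full left integrals in weak Hopf algebras

The following reconstruction step is standard. We include its short proof.

**Lemma 5.1** *A finite dimensional WBA $A$ is a WHA if its category of finite dimensional modules is autonomous.*

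*Proof.* Let $M$ be the regular module, and let $(M',M)$ be a dual pair with evaluation $e$. For a finite dimensional module $N$,

$${\rm Hom}_A(A\times M,N)\simeq{\rm Hom}_A(A,N\times M')\simeq N\otimes_{A^L}M'\simeq{\rm Hom}_{A^R}(M,N)\simeq{\rm Hom}_A(A\otimes_{A^R}M,N).$$

The first isomorphism is (1.7). The third sends $n\otimes m'$ to the map $m\mapsto n\cdot e(m'\otimes m)$. It is bijective because the monoidal forgetful functor to $A^L$-bimodules preserves dual pairs.

An element $t\in N\otimes_{A^L}M'$ corresponds to $f=(1_N\times e)(h\times1_M)$, where $h(\mathbf 1)=t$. This map satisfies $f\Gamma(\mathbf 1\otimes m)=(1_N\times e)(t\otimes m)$. So the composite isomorphism is $f\mapsto f\circ\Gamma$. By the Yoneda lemma $\Gamma$ is bijective, and 1.3 a) applies. ∎

**Theorem 5.2** *For a weak bialgebra $A$ of any dimension over a field $k$, the following are equivalent:*

*i) $A$ is a finite dimensional weak Hopf algebra;*

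*ii) $A$ has a full left integral;*

*iii) $A$ is finite dimensional, the unit module $E$ is semisimple, and for every simple module $L$ the modules $L\times A$ and $E$ have a common composition factor.*

*Proof. Sufficiency.* Condition ii) implies iii) by Lemma 4.1 and Prop. 4.2. If iii) holds, the finite dimensional $A$-modules form a finite transitive category with exact product. This category is autonomous by Theorem 3.1, and i) follows from Lemma 5.1.

*Necessity.* Assume i). By 1.3 b) and Lemma 2.1, $E$ is a sum of pairwise non-isomorphic simple modules $E_\alpha=z^L_\alpha A^L$. Each of them embeds in $A$ by 1.3 c), so there is an injective module map $j\colon E\to A$. The element $l:=j(\mathbf 1)$ is a left integral, since $al=j(\Pi^L(a))=\Pi^L(a)l$.

The ideal $K:=AJ_lA$ is a right coideal, because $J_l$ is one and $\Delta$ is multiplicative. Hence $\Pi^L(a)=a^{(1)}S(a^{(2)})\in K$ for all $a\in K$. So $U:=\Pi^L(K)$ is a submodule of $E$ contained in $K$. By (1.4),

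$$l=\Pi^L(l^{(1)})\,l^{(2)}\in UA.$$

If $U\ne E$, then $z_\alpha^LU=0$ for some $\alpha$. This gives $j(z^L_\alpha)=z^L_\alpha l=0$, contradicting the injectivity of $j$. Therefore $\mathbf 1\in U\subset K$, and $l$ is full. ∎

For finite dimensional $A$, the step ii) ⇒ iii) only uses that no simple module is annihilated by all the spaces $J_l$. So it also suffices that the legs of all left integrals together generate $A$ as an ideal.

For ordinary bialgebras, Theorem 5.2 and Corollary 3.4 sharpen the original theorem of [12].

**Corollary 5.3** *For a finite dimensional bialgebra $A$, each of the following is equivalent to the existence of an antipode:*

*i) $A$ has a full left integral;*

*ii) the trivial module is a composition factor of $L\otimes A$ for every simple module $L$;*

*iii) the category of finite dimensional $A$-modules has no non-trivial Serre ideal.*

## Appendix A

**Full integrals may be degenerate.** Let $A=M_n(k)$ with $n>1$, $\Delta(e_{ij})=e_{ij}\otimes e_{ij}$ and $\varepsilon(e_{ij})=1$. The left integral $l=\sum_ie_{i1}$ is full, although $J_l$ is only the first column. The duals of the non-Frobenius WHAs of [9] have no non-degenerate left integral at all, but they have full ones by Theorem 5.2.

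**The unit must be assumed semisimple.** The upper triangular $2\times2$ matrices form a WBA with the same $\Delta$ and $\varepsilon$. Both simple modules are composition factors of $E$, and $L\times A\neq0$ for each of them. So the condition on composition factors in Theorem 5.2 iii) holds. However, $E$ is not semisimple, and there is no antipode.

Likewise, consider the finite dimensional modules over $R=k[x]/(x^2)$ with the product $\otimes_R$. They form an r-category that is not autonomous, because the product is not exact.

**Flatness cannot be omitted from Theorem 3.1 iii).** Let $\mathcal P$ be the $k$-linear category with two objects $E$ and $P$, where

$${\rm End}\,E={\rm End}\,P=k,\qquad {\rm Hom}(E,P)=k\,j,\qquad {\rm Hom}(P,E)=0.$$

It is strict monoidal with unit $E$ if we set

$$P\times P=P,\qquad j\times1_P=1_P\times j=0,\qquad j\times j=0.$$

Day convolution [5] extends this to a right exact product on the finite category $\mathcal C$ of finite dimensional presheaves on $\mathcal P$. The simple objects of $\mathcal C$ are $E$ and $L:={\rm Coker}\,j$. Right exactness gives $L\times P=P$ and $L\times L=P$. Thus $E$ is a subobject of $L\times L$, and $\mathcal C$ is transitive.

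On the other hand, $1_L\times j\colon L\to P$ vanishes, because ${\rm Hom}(L,P)=0$. So $L$ is not flat and $\mathcal C$ is not autonomous. The example also shows that the arrows $L\times X\to E$ of Prop. 3.2 cannot be replaced by arrows $E\to L\times X$.

**The number of simple objects must be finite.** The category of $\mathfrak{sl}_2$-crystals is semisimple with simple unit. It is weakly rigid, hence an r-category, but it is not autonomous [1, Prop. 2F.6]. So Theorem 3.1 and Corollary 3.3 fail for infinitely many simple objects.
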